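\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\DeclareMathOperator{\Prob}{Prob}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}

\begin{document}

\title[An entropy proof of uniqueness]{A short entropy proof of uniqueness of equilibrium states under controlled specification}
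\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang and Wu on uniqueness of equilibrium states for flows with an orbit decomposition whose good part has controlled specification. We glue random orbit segments drawn from two equilibrium states and compute the entropy of the resulting orbit. This one computation replaces the upper and lower bounds on partition sums on which the earlier proof rests. It also shows that the only form of expansiveness needed is that the pressure be attained at a positive scale.
\end{abstract}

\maketitle

\section{Introduction}

Consider a continuous flow $F=\{f_t\}_{t\in\RR}$ on a compact metric space $X$, together with a continuous potential $\ph$. An equilibrium state is an invariant probability measure that maximizes $h_\mu(f_1)+\int\ph\,d\mu$. For homeomorphisms, Bowen \cite{Bow74} derived its uniqueness from expansiveness, specification and bounded distortion, and Franco \cite{Fra77} carried the argument over to flows. Climenhaga and Thompson \cite{CT16} showed that specification and bounded distortion are needed only on a collection of good orbit segments, provided that the remaining segments carry less pressure. In another direction, Pavlov \cite{Pav16,Pav19} allowed the specification gaps and the distortion to grow sublogarithmically. Wang and Wu \cite{WW} combined the two extensions and included entropy expansive flows.

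Our purpose is to give a simpler proof of their criterion. We letter the theorems as in \cite{WW}; the definitions are in \S2.

\begin{thma}\label{thm:A}
Let $(X,F)$ be entropy expansive and let $\ph\in C(X,\RR)$. Assume that some $\DDD\subset X\times\RR^+$ has a decomposition $(\PPP,\GGG,\SSS)$ such that:
\begin{enumerate}
\item at each scale $\eta>0$, the collection $\GGG$ has weak controlled specification with a gap function $h_\eta$;
\item $\ph$ is $g$-distorted over $\GGG$ at some scale $\eps>0$;
\item $\liminf_{t\to\infty}(h_\eta(t)+g(t))/\log t=0$ for each $\eta>0$;
\item $P(\DDD^c\cup[\PPP]\cup[\SSS],\ph)<P(\ph)$.
\end{enumerate}
Then there is exactly one equilibrium state for $\ph$.
\end{thma}

In \cite[Theorem A]{WW}, condition (2) is imposed on all orbit segments. Condition (4) is stated there with a two-scale pressure, which dominates the one used here. The case $\ph=0$, $\GGG=X\times\RR^+$ is the following.

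\begin{thma}\label{thm:B}
An entropy expansive flow has exactly one measure of maximal entropy if, at each scale $\eta$, it has weak controlled specification with $\liminf_{t\to\infty}h_\eta(t)/\log t=0$.
\end{thma}

Entropy expansiveness can be exchanged for the hypothesis of \cite{CT16}.

\begin{thma}\label{thm:C}
If \textup{(1)--(4)} hold and $P^\perp_{\exp}(\ph,\eps)<P(\ph)$ for some $\eps>0$, then there is exactly one equilibrium state for $\ph$.
\end{thma}

All three statements are special cases of the main theorem.

\begin{thma}\label{thm:D}
Let $(X,F)$ be a continuous flow on a compact metric space and let $\ph\in C(X,\RR)$. If \textup{(1)--(4)} hold and $P(\ph,\eta_0)=P(\ph)$ for some $\eta_0>0$, then there is exactly one equilibrium state for $\ph$.
\end{thma}

This contains \cite[Theorem D]{WW}, which has a further hypothesis on partitions.

Here is the idea. Normalize $P(\ph)=0$ and let $\mu\ne\nu$ be equilibrium states. Choose $k\in\{1,\dots,N\}$ at random, then a $\mu$-random segment of length $k$ and a $\nu$-random segment of length $N$. Trim both to their good cores, repeat independently, and glue. The segments have nonnegative free energy, and the pressure gap (4) pays for the trimming. Gaps and distortion cost $o(\log N)$ per pair. With probability bounded below, the glued orbit reveals $k$ up to $O(\log N)$, which gains a fixed multiple of $\log N$ in entropy. So the pressure is positive, a contradiction.

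Gaining $\log N$ by moving the junction between two measures is the idea of \cite{Pav19} and \cite{WW}; it is traced in \cite{LWW} to a note of Climenhaga \cite{Cli15}. Our sets of points with one-sided Birkhoff bounds are a variant of those in \cite{WW}. Playing the pressure gap against long prefixes and suffixes comes from \cite{CT16}, and existence is Misiurewicz's argument \cite{Mis76}. What is different here is that we estimate the Shannon entropy of one random orbit, in the manner of Fano's inequality. The proof in \cite{WW} first bounds partition sums from above over $\GGG$ and over $X$, bounds them from below over sets of positive measure, and extracts large families of good segments (3.1--3.6 there). We need none of these steps. We also use no two-scale partition sums and no maximal inequality.

Theorems \ref{thm:A}--\ref{thm:C} are complete at the end of \S3.3. The last subsection settles a point that the argument in \cite{WW} does not cover. The proof of Proposition 3.6 there applies the identity $h_\mu(f_t,\AAA)=h_\mu(f_t)$ to an arbitrary equilibrium state, while Theorem D there assumes it only for almost entropy expansive measures. This is harmless for Theorems \ref{thm:A}--\ref{thm:C}. In \S3.4 a second use of the same entropy inequality proves Theorem \ref{thm:D} without that identity.

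\section{Preliminaries}

\subsection{Partition sums and topological pressure}
Write $\RR^+=[0,\infty)$ and identify $(x,t)\in X\times\RR^+$ with the orbit segment of length $t$ starting at $x$. Put
\[
d_t(x,y)=\max_{0\le u\le t}d(f_ux,f_uy),\qquad \Phi(x,t)=\int_0^t\ph(f_ux)\,du.
\]
For another continuous function $\psi$ we define $\Psi(x,t)$ in the same way, and $\|\cdot\|$ is the supremum norm. A set is $(t,\eta)$-separated if distinct points of it satisfy $d_t>\eta$. For $Y\subset X$ let
\[
\Lambda_t(Y,\eta)=\sup\Big\{\sum_{x\in E}e^{\Phi(x,t)}:E\subset Y\text{ is $(t,\eta)$-separated}\Big\}.
\]
For $\CCC\subset X\times\RR^+$ let $\CCC_t=\{x:(x,t)\in\CCC\}$ and
\[
P(\CCC,\ph,\eta)=\limsup_{t\to\infty}\tfrac1t\log\Lambda_t(\CCC_t,\eta),\qquad P(\CCC,\ph)=\sup_{\eta>0}P(\CCC,\ph,\eta).
\]
We omit $\CCC$ when it is $X\times\RR^+$. By the variational principle, $P(\ph)$ is the supremum of $h_\mu(f_1)+\int\ph\,d\mu$ over invariant, or over ergodic, measures.

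Given $t$ and $\eta$, say that $v$ \emph{represents} $x$ if
\[
d_t(x,v)\le\eta\quad\text{and}\quad\Phi(x,t)\le\Phi(v,t)+1.
\]
This is a closed condition on $x$. A \emph{$(t,\eta)$-net} of $Y$ is a $(t,\eta)$-separated subset of $Y$ that contains a representative of every point of $Y$.

\begin{lemma}\label{lem:net}
Every $Y\subset X$ has a finite $(t,\eta)$-net.
\end{lemma}

\begin{proof}
Choose $v_1,v_2,\dots$ greedily. Among the points of $Y$ at $d_t$-distance greater than $\eta$ from $v_1,\dots,v_{i-1}$, let $v_i$ maximize $\Phi(\cdot,t)$ up to an error of $1$. The process stops by compactness. Each $x\in Y$ is represented by the first $v_i$ with $d_t(x,v_i)\le\eta$.
\end{proof}

\subsection{Decompositions, specification and distortion}
A \emph{decomposition} of $\DDD$ is a triple of collections $(\PPP,\GGG,\SSS)$ with the following property. For each $(x,t)\in\DDD$ there are $p,s\ge0$ with $p+s\le t$ and
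\[
(x,p)\in\PPP,\qquad(f_px,t-p-s)\in\GGG,\qquad(f_{t-s}x,s)\in\SSS.
\]
Segments of length zero belong to all three collections. As in \cite{CT16}, $[\CCC]$ consists of the segments $(x,n)$ of integer length such that $(f_{-u}x,n+u+u')\in\CCC$ for some $u,u'\in[0,1]$.

Let $h,g:\RR^+\to(0,\infty)$ be non-decreasing. The collection $\GGG$ has \emph{weak controlled specification} at scale $\eta$ with gap function $h$ if, for any $(x_1,t_1),\dots,(x_R,t_R)\in\GGG$, there are $z\in X$ and gaps $0\le\tau_i\le\max\{h(t_i),h(t_{i+1})\}$ with
\[
d_{t_i}\big(f_{\sum_{j<i}(t_j+\tau_j)}z,\,x_i\big)<\eta\qquad(1\le i\le R).
\]
The potential is \emph{$g$-distorted} over $\GGG$ at scale $\eps$ if $|\Phi(x,t)-\Phi(y,t)|\le g(t)$ whenever $(x,t)\in\GGG$ and $d_t(x,y)<\eps$.

\begin{remark}
Monotonicity of $g$ is implicit in \cite{WW}, whose proof bounds $g(t)$ by $g(t_k)$ for $t\le t_k$. It cannot be omitted from Theorem \ref{thm:D}. Otherwise, for a flow with bounded gaps, deleting the segments of positive integer length from $\GGG$ would make \textup{(2)} and \textup{(3)} true for every potential.
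\end{remark}

\subsection{Entropy at a fixed scale}
Partitions are finite and Borel, and $H$ is Shannon entropy. We use its basic properties \cite{Cov06}, above all the Gibbs inequality. If a random variable $Y$ takes finitely many values, all in a countable set $I$, and $b:I\to\RR$, then
\begin{equation}\label{eq:gibbs}
H(Y)+\EE\,b(Y)\le\log\sum_{i\in I}e^{b(i)}.
\end{equation}
Equality holds when the law of $Y$ is proportional to $e^b$.

\begin{definition}
For a Borel probability measure $\lambda$ on $X$ and an integer $n\ge1$, let
\[
Q_n(\lambda,\eta)=\inf_{\AAA}H_\lambda(\AAA)+\int\Phi(x,n)\,d\lambda,
\]
where $\AAA$ ranges over partitions of $d_n$-diameter at most $\eta$. An invariant measure $\mu$ is \emph{resolved} if there is $\eta>0$ such that $Q_n(\mu,\eta)\ge nP(\ph)$ for all $n\ge1$.
\end{definition}

The inequality then holds at all smaller scales too. A resolved measure is an equilibrium state. To see this, take $\AAA=\bigvee_{i=0}^{n-1}f_{-i}\xi$ with $\xi$ of small $d_1$-diameter, and let $n\to\infty$.

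\subsection{Expansiveness}
Let $\Gamma_\eps(x)=\{y:d(f_tx,f_ty)\le\eps\text{ for all }t\in\RR\}$. The flow is \emph{entropy expansive} if, at some scale $\eps$, every $\Gamma_\eps(x)$ has zero topological entropy. Let $\mathrm{NE}(\eps)$ be the invariant set of those $x$ for which $\Gamma_\eps(x)$ lies in no orbit segment $f_{[-s,s]}(x)$. Then $P^\perp_{\exp}(\ph,\eps)$ is the supremum of $h_\mu(f_1)+\int\ph\,d\mu$ over ergodic $\mu$ with $\mu(\mathrm{NE}(\eps))=1$.

We quote one result, \cite[Theorem 3.2 and Proposition 3.4]{CT16}, which extends \cite[Theorem 3.5]{Bow72}. Let $\mu$ be invariant. If the flow is entropy expansive at scale $\eps$, or if $\mu(\mathrm{NE}(\eps))=0$, then
\begin{equation}\label{eq:gen}
h_\mu(f_n,\AAA)=h_\mu(f_n)\quad\text{for every partition $\AAA$ of $d_n$-diameter less than $\eps$}.
\end{equation}
This is not used in the proof of Theorem \ref{thm:D}.

\begin{proposition}\label{prop:exp}
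Suppose that the flow is entropy expansive at scale $\eps$, or that $P^\perp_{\exp}(\ph,\eps)<P(\ph)$. Then $P(\ph,\eta)=P(\ph)$ for $\eta<\eps/2$, and every ergodic equilibrium state is resolved.
\end{proposition}

\begin{proof}
Let $\mu$ be ergodic. In the second case assume also that $h_\mu(f_1)+\int\ph\,d\mu>P^\perp_{\exp}(\ph,\eps)$, so that $\mu(\mathrm{NE}(\eps))=0$. Then
\[
n\Big(h_\mu(f_1)+\int\ph\,d\mu\Big)\le Q_n(\mu,2\eta)\le\log\Lambda_n(X,\eta)+1.
\]
The first inequality follows from \eqref{eq:gen} and $H_\mu(\AAA)\ge h_\mu(f_n,\AAA)$, and it gives the second assertion. For the other inequality, partition $X$ according to the first representative in an $(n,\eta)$-net and apply \eqref{eq:gibbs}. Dividing by $n$, letting $n\to\infty$ and taking the supremum over $\mu$ gives the first assertion.
\end{proof}

Thus Theorems \ref{thm:A}--\ref{thm:C} follow from Theorem \ref{thm:D}.

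\section{Proof of Theorem \ref{thm:D}}

The pressure $P(\ph)=P(\ph,\eta_0)$ is finite, so after subtracting a constant from $\ph$ we may assume $P(\ph)=0$. Put $\OOO=\DDD^c\cup[\PPP]\cup[\SSS]$ and fix $\delta>0$ with $P(\OOO,\ph)<-2\delta$. The letter $C$ denotes constants that depend only on these data and on a scale $\eta\in(0,\eps)$.

\subsection{Cores and gluing}
We first pass to integer lengths. Let $\BBB$ consist of the segments $(x,n)$ of integer length such that either $n\le1$, or one of $(x,n)$, $(x,n-1)$, $(f_1x,n-1)$ lies in $\OOO$. By uniform continuity there is $\eta'>0$ such that every $(n,\eta)$-separated set, and its image under $f_1$, is $(n-1,\eta')$-separated. Hence
\begin{equation}\label{eq:bad}
\Lambda_n(\BBB_n,\eta)\le Ce^{-2\delta n}\qquad(n\ge0).
\end{equation}
Every segment $(x,n)$ of integer length splits at integer times, $n=p+m+s$, so that
\begin{equation}\label{eq:split}
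(x,p)\in\BBB,\qquad(f_{n-s}x,s)\in\BBB,\qquad(f_px,m)\in[\GGG]\ \text{ if }m>0.
\end{equation}
Indeed, if $(x,n)\notin\DDD$, take $p=n$. Otherwise let $p_0,s_0$ be the lengths of its prefix and suffix, and take $p=\lceil p_0\rceil$ and $s=\min\{\lceil s_0\rceil,n-p\}$. Then $\lfloor s_0\rfloor\le s\le\lceil s_0\rceil$, and $s=\lceil s_0\rceil$ if $m>0$.

Fix $(n,\eta)$-nets of all the sets $\BBB_n$ and $[\GGG]_n$. The next lemma says that trimming a random segment raises its free energy in proportion to the length removed.

\begin{lemma}\label{lem:core}
For each $n\ge1$ there is a Borel map $x\mapsto c=(p,s,v)$ with finitely many values, called the \emph{core} of $(x,n)$, with the following properties. The numbers $p$, $s$ and $m=n-p-s$ are nonnegative integers. If $m>0$, then $v$ lies in the net of $[\GGG]_m$ and $d_m(f_px,v)\le\eta$. If $x$ is random with law $\lambda$, then
\[
H(c)+\EE\,\Phi(v,m)\ge Q_n(\lambda,2\eta)+2\delta\,\EE(p+s)-C.
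\]
\end{lemma}

\begin{proof}
Consider labels $(p,s,v^-,v,v^+)$, where $v^-,v,v^+$ lie in the nets of $\BBB_p$, $[\GGG]_m$, $\BBB_s$. When $m=0$, let $v$ be a point chosen once and for all, on which we impose no condition. A label fits $x$ if $v^-,v,v^+$ represent $x$, $f_px$, $f_{n-s}x$ for the times $p,m,s$ respectively. The points that a given label fits form a closed set of $d_n$-diameter at most $2\eta$. By \eqref{eq:split}, these finitely many sets cover $X$. Give each $x$ the first label that fits it, and let $c=(p,s,v)$. Then
\[
Q_n(\lambda,2\eta)\le H(c)+\EE\,\Phi(v,m)+H(v^-,v^+\mid c)+\EE\big[\Phi(v^-,p)+\Phi(v^+,s)\big]+3.
\]
By \eqref{eq:gibbs}, applied conditionally on $c$, and by \eqref{eq:bad}, the last three terms add up to at most $C-2\delta\,\EE(p+s)$.
\end{proof}

For an integer $N\ge2$ put
\[
a=a(N)=h_{\eta/8}(N+2)+g(N+2)+9.
\]
By (3) and monotonicity, $\liminf_{N\to\infty}a(N)/\log N=0$. Fix $\theta>0$ with $1/\theta\in\ZZ$ and $d(x,f_tx)\le\eta/8$ for all $x$ and all $|t|\le\theta$.

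\begin{lemma}\label{lem:glue}
Let $(v_i,m_i)$, $1\le i\le R$, be segments of integer length at most $N$, each lying in $[\GGG]$ unless $m_i=0$. There are $z\in X$ and gaps $\tau_1,\dots,\tau_R\in[0,a]\cap\theta\ZZ$ such that, with $t_i=\sum_{j<i}(m_j+\tau_j)$ and $T=t_{R+1}$,
\[
d_{m_i}(f_{t_i}z,v_i)\le\eta/4\ \text{ if }m_i>0,\qquad\Phi(z,T)\ge\sum_i\Phi(v_i,m_i)-CaR.
\]
\end{lemma}

\begin{proof}
Give the segments of length zero the gap $0$ and discard them. Each remaining segment comes from a segment in $\GGG$ of length at most $N+2$ by deleting at most one unit of time at each end. Glue these good segments at scale $\eta/8$. We get an orbit that $\eta/8$-shadows the $(v_i,m_i)$ in turn, starting at time $0$, with gaps in $[0,h_{\eta/8}(N+2)+2]$. By (2), its integral over the $i$-th stretch is at least $\Phi(v_i,m_i)-g(N+2)-4\|\ph\|$.

Round each starting time down to $\theta\ZZ$, and let the last gap be $0$. The gaps stay nonnegative because $m_i\in\theta\ZZ$, and they are at most $a$. Rounding adds at most $\eta/8$ to the shadowing distance and changes each integral by at most $2\|\ph\|$. Each gap contributes at least $-a\|\ph\|$ to $\Phi(z,T)$.
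\end{proof}

\subsection{The entropy inequality}
Let $\psi\ne0$ be continuous and let $K\ge8\|\psi\|/\delta$. Take $\eta\in(0,\eps)$ so small that
\begin{equation}\label{eq:osc}
d(x,y)\le2\eta\ \Longrightarrow\ |\psi(x)-\psi(y)|\le1/2,
\end{equation}
and put $L=\lceil K\log N\rceil$.

\begin{proposition}\label{prop:key}
Let $l\in\{1,\dots,N\}$, and let $A_1,\dots,A_N,B$ be Borel sets with the following property:
\begin{itemize}
\item[$(*)$] whenever $k,k^*\in\{1,\dots,N\}$, $k^*\ge k+L$, $x\in A_{k^*}$ and $y\in B$, there is $j$ with $L\le j\le\min\{l,k^*-k\}$ and $\Psi(y,j)-\Psi(f_kx,j)\ge2j$.
\end{itemize}
Let $(k,x)$ be a random element of $\{1,\dots,N\}\times X$, and let $\lambda_k$ be the law of $x$ given $k$. Let $y$ be an independent random point with law $\nu$, and put $q=\Prob(x\in A_k,\ y\in B)$. Then
\begin{equation}\label{eq:key}
H(k)+\EE\,Q_k(\lambda_k,2\eta)+Q_l(\nu,2\eta)\le(1-q)\log N+\log L+Ca.
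\end{equation}
\end{proposition}

\begin{proof}
Let $c=(p,s,v)$ and $c'=(p',s',v')$ be the cores of $(x,k)$ and $(y,l)$. Write $m,m'$ for their lengths, and let $M=p+s+p'+s'$ be the total length removed. We call $(k,x,y)$ a block.

\emph{The random orbit.} Take $r$ independent blocks, and glue their $2r$ cores in order by Lemma \ref{lem:glue}. Make one choice of orbit and gaps for each possible list of cores. Let $T$ be the total length, and replace the glued point by a representative $z$ in a fixed $(T,\eta/4)$-net of $X$. Then $z$ shadows every core of positive length within $\eta/2$, and
\begin{equation}\label{eq:energy}
r\,\EE\big[\Phi(v,m)+\Phi(v',m')\big]\le\EE\,\Phi(z,T)+Car.
\end{equation}
The length $T$ lies in $[0,2r(N+a)]\cap\theta\ZZ$, and $P(\ph,\eta/4)\le0$. So \eqref{eq:gibbs} gives
\begin{equation}\label{eq:upper}
H(T,z)+\EE\,\Phi(z,T)\le\log\sum_T\Lambda_T(X,\eta/4)\le o(r)\qquad(r\to\infty).
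\end{equation}

\emph{Extra data.} Call a block \emph{regular} if $x\in A_k$, $y\in B$ and $8\|\psi\|(M+a)<L$. For the $i$-th block, let $\sigma_i$ record:
\begin{itemize}
\item the integers $p,s,p',s'$ and the gaps $\tau,\tau'$ that follow its two cores;
\item whether the block is regular;
\item the residue of $k$ modulo $L$ if it is regular, and $k$ itself if it is not.
\end{itemize}
By \eqref{eq:gibbs} with $b(i)=-\delta i$, we have $H(p)\le\delta\,\EE p+C$, and likewise for $s,p',s'$. Each gap has at most $1+a/\theta$ values. By Markov's inequality and the choice of $K$, a block is irregular with probability at most $1-q+\delta(\EE M+a)/\log N$. Therefore
\begin{equation}\label{eq:side}
H(\sigma_i)\le2\delta\,\EE M+(1-q)\log N+\log L+Ca.
\end{equation}

\emph{Decoding.} We claim that $z,\sigma_1,\dots,\sigma_r$ determine $(k,c,c')$ for every block. Consider two outcomes with the same $z,\sigma_1,\dots,\sigma_r$, and suppose inductively that they have the same $(k,c,c')$ in all blocks before a given one. That block then begins at the same time $t$ in both outcomes. With $w=f_tz$, each outcome satisfies
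\begin{equation}\label{eq:follow}
\begin{aligned}
d(f_ux,\,f_{u-p}w)&\le2\eta&&\text{for }p<u<k-s,\\
d(f_uy,\,f_{k+u+\tau-p-s-p'}w)&\le2\eta&&\text{for }p'<u<l-s'.
\end{aligned}
\end{equation}

Suppose that the two outcomes have different values $k<k^*$. Then the block is regular in both, and $k^*\ge k+L$. Take $y\in B$ from the outcome with value $k$, take $x\in A_{k^*}$ from the other, and let $j$ be given by $(*)$. By \eqref{eq:follow}, each of $y$ and $f_kx$ stays within $2\eta$ of the orbit of $f_kw$, shifted in time by at most $M+a$, throughout $[0,j]$ except for a set of length at most $M$. By \eqref{eq:osc}, each of $\Psi(y,j)$ and $\Psi(f_kx,j)$ therefore differs from $\Psi(f_kw,j)$ by at most
\[
j/2+2\|\psi\|M+2\|\psi\|(M+a)<j/2+L/2\le j.
\]
This contradicts $(*)$, so the values of $k$ agree.

The cores of the block now have the same lengths and starting times in both outcomes. If $m>0$, the two candidates for $v$ lie in one $(m,\eta)$-separated set and are $\eta/2$-shadowed by the same stretch of the orbit of $z$. Hence they coincide. The same holds for $v'$, and the claim follows.

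\emph{Conclusion.} The claim gives $rH(k,c,c')\le H(T,z)+\sum_iH(\sigma_i)$. Add \eqref{eq:energy}, use \eqref{eq:upper} and \eqref{eq:side}, divide by $r$ and let $r\to\infty$:
\[
H(k,c,c')+\EE\big[\Phi(v,m)+\Phi(v',m')\big]\le2\delta\,\EE M+(1-q)\log N+\log L+Ca.
\]
By independence, $H(k,c,c')=H(k)+H(c\mid k)+H(c')$. So by Lemma \ref{lem:core} the left side is at least
\[
H(k)+\EE\,Q_k(\lambda_k,2\eta)+Q_l(\nu,2\eta)+2\delta\,\EE M-C.
\]
The terms $2\delta\,\EE M$ cancel, which leaves \eqref{eq:key}.
\end{proof}

\subsection{Uniqueness and existence of a resolved measure}

\begin{proposition}\label{prop:unique}
There is at most one resolved measure.
\end{proposition}

\begin{proof}
Suppose that $\mu\ne\nu$ are resolved. Choose a continuous $\psi$ with $\int\psi\,d\mu<-1$ and $\int\psi\,d\nu>1$. By Birkhoff's theorem there is $L_0$ such that the sets
\[
A=\{x:\Psi(f_{-j}x,j)\le-j\text{ for all }j\ge L_0\},\quad
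B=\{y:\Psi(y,j)\ge j\text{ for all }j\ge L_0\}
\]
satisfy $q:=\mu(A)\nu(B)>0$. Let $K=8\|\psi\|/\delta$. Take $\eta\in(0,\eps)$ so small that \eqref{eq:osc} holds and that $Q_n(\mu,2\eta)\ge0$ and $Q_n(\nu,2\eta)\ge0$ for all $n$.

Apply Proposition \ref{prop:key} with $l=N$, $A_k=f_{-k}A$, $\lambda_k=\mu$ and $k$ uniformly distributed. Once $L\ge L_0$, property $(*)$ holds with $j=k^*-k$. We obtain
\[
q\log N\le\log\lceil K\log N\rceil+Ca(N)
\]
for all large $N$. This contradicts $\liminf a(N)/\log N=0$.
\end{proof}

The next lemma is Misiurewicz's construction \cite{Mis76}.

\begin{lemma}\label{lem:exist}
If $P(\CCC,\ph,\gamma)\ge0$ for some collection $\CCC$ and some $\gamma>0$, then there is a resolved measure $\mu$. If moreover $\psi$ is continuous and $\Psi(x,t)\ge-t$ on $\CCC$, then $\mu$ can be chosen with $\int\psi\,d\mu\ge-1$.
\end{lemma}

\begin{proof}
Along a sequence $t\to\infty$, choose $(t,\gamma)$-separated sets $E_t\subset\CCC_t$ with $\log\sum_{x\in E_t}e^{\Phi(x,t)}\ge-o(t)$. Let $\rho_t$ be the probability measure on $E_t$ proportional to $e^{\Phi(\cdot,t)}$, and let $\mu_t=\frac1t\int_0^t(f_u)_*\rho_t\,du$. Then $H(\rho_t)+t\int\ph\,d\mu_t\ge-o(t)$. Pass to a subsequence along which $\mu_t\to\mu$. The limit is invariant, and the assertion about $\psi$ is clear.

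Let $\AAA$ have $d_n$-diameter at most $\gamma$ and $\mu$-null boundaries. For each $b\in[0,n)$, a point $x\in E_t$ is determined by the atoms containing $f_ux$ for $u\in(b+n\ZZ)\cap[-n,t)$. Use subadditivity of entropy, integrate over $b$, and use concavity:
\[
nH(\rho_t)\le\int_{-n}^tH_{(f_u)_*\rho_t}(\AAA)\,du\le n\log\#\AAA+tH_{\mu_t}(\AAA).
\]
Dividing by $t$ and passing to the limit gives $H_\mu(\AAA)+n\int\ph\,d\mu\ge0$.

This inequality extends to every partition of $d_n$-diameter at most $\gamma/2$. Indeed, approximate its atoms from inside by compact sets, and thicken these slightly to disjoint sets with null boundaries. Divide what is left using a fixed partition with null boundaries and $d_n$-diameter at most $\gamma$. The entropies of the new partitions converge to that of the given one. Hence $Q_n(\mu,\gamma/2)\ge0$ for all $n$.
\end{proof}

Since $P(\ph,\eta_0)=0$, there is exactly one resolved measure, and it is an equilibrium state. By Proposition \ref{prop:exp} and the ergodic decomposition, \emph{this already proves Theorems \ref{thm:A}--\ref{thm:C}}.

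\subsection{Uniqueness without expansiveness}
It remains to exclude equilibrium states that are not resolved. We need a standard estimate.

\begin{lemma}\label{lem:almost}
Let $\nu$ be an equilibrium state and let $\beta>0$. For all small $\eta$ we have $Q_n(\nu,\eta)\ge-\beta n$ for every $n\ge1$.
\end{lemma}

\begin{proof}
Choose a partition $\xi$ with $h_\nu(f_1,\xi)\ge h_\nu(f_1)-\beta/2$. Take compact subsets of its atoms with total measure close to $1$. A set of small diameter meets at most one of them. So by Fano's inequality, if $\eta$ is small, $H_\nu(\xi\mid\AAA)\le\beta/2$ for every $\AAA$ of diameter at most $\eta$. If $\AAA$ has $d_n$-diameter at most $\eta$, this applies to $f_i\AAA$ for $0\le i<n$. Hence
\[
nh_\nu(f_1,\xi)\le H_\nu\Big(\bigvee_{i=0}^{n-1}f_{-i}\xi\Big)\le H_\nu(\AAA)+n\beta/2.
\]
Now use $h_\nu(f_1)+\int\ph\,d\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
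Let $\mu$ be the resolved measure, and suppose that $\nu\ne\mu$ is an equilibrium state. We apply Proposition \ref{prop:key} again, this time with $\nu$-segments of length only $L$.

Choose $\psi$ with $\int\psi\,d\mu<-1$ and $\int\psi\,d\nu>1$, and put $\gamma=\eta_0/2$. By Lemma \ref{lem:exist} and Proposition \ref{prop:unique}, the collection $\{(x,t):\Psi(x,t)\ge-t\}$ has negative pressure at scale $\gamma$. We can therefore fix $K\ge8\|\psi\|/\delta$ so large that, for all large $N$ and $L=\lceil K\log N\rceil$, the set $V=\{x:\Psi(x,L)\ge-L\}$ satisfies $\Lambda_L(V,\gamma)\le1/N$. Put
\[
A_k=\{x:f_ix\notin V\text{ for all integers }1\le i<k\},\qquad B=\{y:\Psi(y,L)\ge L\}.
\]
Then $(*)$ holds with $l=j=L$. Also $\int\psi\,d\nu\le1+\|\psi\|\nu(B)$, so $\nu(B)\ge q_0$ for a constant $q_0>0$ independent of $N$.

We claim that
\begin{equation}\label{eq:avoid}
\sum_{k=1}^N\Lambda_k(A_k,\gamma)\ge N/20.
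\end{equation}
Suppose not, and choose $n\le N$ with $\Lambda_n(A_n,\gamma)<1/20$. Form an alphabet with two kinds of letters:
\begin{itemize}
\item points $v$ of an $(n,\gamma)$-net of $A_n$, with length $n$ and weight $e^{\Phi(v,n)+1}$;
\item for $1\le k<n$, pairs $(v,v')$ from a $(k,\gamma)$-net of $A_k$ and an $(L,\gamma)$-net of $V$, with length $k+L$ and weight $e^{\Phi(v,k)+\Phi(v',L)+2}$.
\end{itemize}
The total weight $W$ of the alphabet is at most $(e+e^2)/20<1$. Every $x$ either lies in $A_n$, or lies in $A_k\cap f_{-k}V$ for some $1\le k<n$. So every orbit begins with a piece represented by a letter. Repeat this until the total length reaches $t$. We get a word of at least $t/(n+L)$ letters, the product of whose weights is at least $e^{\Phi(x,t)-(n+L)\|\ph\|}$. Two points with the same word satisfy $d_t\le2\gamma=\eta_0$. Therefore
\[
\Lambda_t(X,\eta_0)\le e^{(n+L)\|\ph\|}\sum_{R\ge t/(n+L)}W^R.
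\]
This gives $P(\ph,\eta_0)<0$, a contradiction, and \eqref{eq:avoid} follows.

By \eqref{eq:avoid} there are $(k,\gamma)$-separated sets $E_k\subset A_k$ with $\sum_{k=1}^N\sum_{x\in E_k}e^{\Phi(x,k)}\ge N/40$. Choose the pair $(k,x)$, $x\in E_k$, with probability proportional to $e^{\Phi(x,k)}$. If $2\eta\le\gamma$, a partition of $d_k$-diameter at most $2\eta$ separates the points of $E_k$. So the case of equality in \eqref{eq:gibbs} gives
\[
H(k)+\EE\,Q_k(\lambda_k,2\eta)\ge\log(N/40).
\]
Fix $\eta<\min\{\eps,\gamma/2\}$, independent of $N$, such that \eqref{eq:osc} holds and Lemma \ref{lem:almost} applies at scale $2\eta$ with $\beta=q_0/(2K)$. Proposition \ref{prop:key} now yields
\[
\log(N/40)-\beta L\le(1-q_0)\log N+\log L+Ca(N)
\]
for all large $N$. Divide by $\log N$ and let $N\to\infty$ along a sequence with $a(N)/\log N\to0$. We get $1-q_0/2\le1-q_0$, which is false. Hence $\mu$ is the only equilibrium state.
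\end{proof}

\end{document}
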